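# Quantized Thouless pumps through and beyond the singularity of the dimerized XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze Thouless pumps in the dimerized XXZ chain along cycles that reach the point where the noninteracting gap closes. Simulations at strong anisotropy have indicated that Néel order can keep such pumps quantized. Here we prove quantization for every easy-axis anisotropy $\delta>1$, in the real-time dynamics of the infinite chain. The error is stretched-exponentially small in the period, and it remains so over a stretched-exponential number of cycles. We also prove that the cycle may overshoot the singularity by a small finite amount. The chain then follows a false vacuum. Over a stretched-exponentially wide window of periods it pumps the same integer, even if the noninteracting chain would pump nothing or pump backwards.

## I. Introduction

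A gapped one-dimensional system driven slowly around a loop transports an integer charge [1,2]. In the Rice-Mele model, this integer is the winding number of the loop around the singularity that separates the trivial and topological phases. Such Thouless pumps have been realized with cold atoms [3]. Interactions can destroy or enable them [4], and symmetry-breaking order can assist the transport [5,6].

Julià-Farré, Argüello-Luengo, Henriet, and Dauphin [7] considered a loop that touches the singularity. In the dimerized XXZ chain with $\delta>1$, this point has two degenerate Néel ground states. They argued that the Néel gap protects the pump, provided that the staggered field does not change sign there. They confirmed this by simulating one cycle at $\delta=3$. Márquez *et al.* [8] supported this picture with ground-state polarizations of small rings, and suggested that a slight crossing of the Néel segment should also be harmless.

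The rigorous theory does not cover these cycles. Many-body adiabatic theorems [9], quantization to all orders [10], and the recent stretched-exponential bounds [11] assume a uniformly gapped spectral subspace along the whole path. Gap-closing perturbations are controlled only close to a gapped reference Hamiltonian [12,13]. The recent Lee-Yang gap bounds [14,15] are nonperturbative, but they vanish with the staggered field.

It has therefore remained open whether the quantization is exact, whether it holds down to $\delta=1^+$, and whether it survives repeated cycles or an overshoot. In this work we answer these questions affirmatively, with the quantitative bounds of Eq. (7). The range $\delta>1$ is the entire range in which the uniform chain has a Néel gap [16].

The main new step joins the Lee-Yang regime to the prethermal regime around the singularity. The gap that we establish between them is only of the order of the inverse system size. This is too small for an adiabatic theorem, but it suffices to show that the two regimes describe the same state.

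Section II introduces the model and the gap estimates. Section III states and proves the main result. Section IV discusses Rydberg arrays, and Sec. V concludes. Two appendices contain the technical proofs.

## II. Model and phase diagram

We use the Hamiltonian of Ref. [7] in units $J=1$, with parameters $p=(J',\Delta)\in(0,\infty)\times\mathbb R$:

$$
H(p)=\sum_i\left(h_{2i-1}+J'h_{2i}\right)+\frac{\Delta}{2}\sum_i(-1)^i\sigma^z_i,\qquad
h_i=\tfrac12\left(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}+\delta\,\sigma^z_i\sigma^z_{i+1}\right).\tag{1}
$$

Throughout, $\delta>1$ is fixed and $p_*=(1,0)$ is the noninteracting singularity. We write $H_X$ for the open chain on an interval $X$. The gap is the difference between the two lowest eigenvalues, counted with multiplicity.

**Nonzero field.** Bravyi, Gosset, Liu, and Wong [14, Theorem 1] proved that

$$-\sum_{ij}\left(J^x_{ij}\sigma^x_i\sigma^x_j+J^y_{ij}\sigma^y_i\sigma^y_j+J^z_{ij}\sigma^z_i\sigma^z_j\right)-\sum_i\mu_i\sigma^z_i$$

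has gap at least $2\min_i\mu_i$ whenever $J^z_{ij}\ge\max(|J^x_{ij}|,|J^y_{ij}|)$ and $\mu_i\ge0$. A $\pi$ rotation about $y$ on one sublattice brings our chain to this form. Hence, if all $J_i\ge0$ and all $\Delta_i$ have the same sign,

$$
\operatorname{gap}\Big(\sum_iJ_ih_i+\tfrac12\sum_i\Delta_i(-1)^i\sigma^z_i\Big)\ge\min_i|\Delta_i| .\tag{2}
$$

**Zero field.** Let $r_\delta$ be the supremum of those $r\in[0,1]$ for which the gap of $H_{[1,2M]}(r,0)$ is bounded below uniformly in $M$. This is the boundary of the gapped dimerized phase. We call $(J',0)$ a *dimer point* if $J'<r_\delta$ (trivial) or $1/J'<r_\delta$ (topological).

At $p_*$ we select one Néel pattern on $X=[x_-,x_+]$ with the boundary fields

$$
P_X^{\pm}=\pm\tfrac12\sqrt{\delta^2-1}\,\left[(-1)^{x_-}\sigma^z_{x_-}+(-1)^{x_+}\sigma^z_{x_+}\right].\tag{3}
$$

**Proposition 1.**

(a) The gap of $H_X(p_*)+P_X^\pm$ is bounded below uniformly over intervals with an even number of sites.

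(b) For $r<r_\delta$, the gap of $\sum_{j=1}^Mh_{2j-1}+\sum_{j=1}^{M-1}r_jh_{2j}$ is bounded below uniformly in $M$ and in $r_j\in[0,r]$.

(c) $r_\delta\ge1/\delta$.

The proof is in Appendix A. Part (a) is a finite-volume form of the known Néel gap [16], and its derivation follows the loop representation of Refs. [17,18].

## III. Thouless pumps

Let $p(u)$ have period 1. We call it *admissible* if it satisfies three conditions.

1. For some $s>1$, it obeys the Gevrey bounds $|p^{(j)}|\le C_0^{j+1}(j!)^s$ for all $j$. The point $p(0)$ is a dimer point, and all derivatives vanish at $u=0$.
2. In each period, $\Delta(u)$ vanishes on finitely many closed intervals, possibly single instants, which we call *visits*. During a visit, $p$ is constant and equals a dimer point or $p_*$. The sign of $\Delta$ is the same before and after a visit to $p_*$.
3. There are $c>0$ and an integer $k\ge1$ such that $|\Delta(u)|\ge c\,|p(u)-\bar p|^k$ near each visit to a point $\bar p$.

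Any loop made of finitely many analytic arcs that meets the axis as in condition 2 has an admissible parametrization. It suffices to stop smoothly at the starting point and at the corners.

Put $d=0$ at trivial dimer points and $d=1$ at topological ones. Between consecutive dimer visits, $\Delta$ takes only one nonzero sign $\varsigma$. Summing over these stretches in one period, we define

$$
\nu=\tfrac12\sum\varsigma\,(d_{\rm before}-d_{\rm after})\in\mathbb Z .\tag{4}
$$

This is the counterclockwise winding number around $p_*$, once every contact with $p_*$ is pushed back into the half-plane from which it came.

We drive the infinite chain for $\mathcal N$ cycles with

$$
\mathcal H(t)=H(p(t/T))+W(t/T),\qquad W(u)=\sum_xW_x(u).\tag{5}
$$

The perturbation $W$ describes overshoots and imperfections. Each $W_x$ is Hermitian, acts on $[x,x+\ell]$, and conserves the total $S^z$. It vanishes with all derivatives at $u=0$ and $u=\mathcal N$, and it obeys $\|\partial_u^jW_x\|\le w\,C_0^j(j!)^s$. No periodicity in space or time is required.

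The initial state is the ground state at $p(0)$, defined as the limit of open chains that end on strong bonds. Appendix B shows that this limit exists. The pumped spin is

$$
Q=\int_0^{\mathcal NT}\langle\mathcal J(t)\rangle_t\,dt,\qquad \mathcal J(t)=i[\mathcal H(t),S^z_{>0}],\qquad S^z_{>0}=\tfrac12\sum_{x>0}\sigma^z_x ,\tag{6}
$$

where $\mathcal J$ is the local current through the bond $(0,1)$.

**Theorem.** Fix $\delta>1$, an admissible cycle, and the constants $\ell\ge1$ and $C_0$. There are $\tau_0<\infty$ and an exponent $a=a(k,s)>0$ with the following property. Let $\tau=\min(T,1/w)$. If $\tau\ge\tau_0$ and $\mathcal NT\le e^{\tau^a}$, then

$$
|Q-\mathcal N\nu|\le e^{-\tau^a}.\tag{7}
$$

Moreover, $|\langle O\rangle_{\mathcal NT}-\langle O\rangle_0|\le e^{-\tau^a}\|O\|$ for every observable $O$ supported in $[-T,T]$.

For $w=0$ the error is $e^{-T^a}$. Quantization is therefore exact when $T\to\infty$ is taken after the thermodynamic limit. By Proposition 1(c), this applies whenever the loop crosses the axis only at $J'<1/\delta$ or $J'>\delta$.

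For $w>0$ the theorem covers cycles excluded in Ref. [7].

**Corollary.** Suppose that an admissible cycle rests at $p_*$ during an interval of positive length. For every integer $\nu'$ there is a displacement $\kappa(u)$ such that, for all small $w>0$, the loop $p+w\kappa$ avoids $p_*$ and winds $\nu'$ times around it. The interacting chain driven along this loop still obeys Eq. (7) with the original $\nu$.

*Proof.* Around each visit to $p_*$, let $\kappa$ be a Gevrey bump that is nonzero throughout the visit and points vertically into the half-plane of approach. During the rest, let $\kappa$ make $\nu'-\nu$ additional turns around the origin. After scaling $\kappa$ by a constant, and enlarging $C_0$ if necessary, the theorem applies to $W=H(p+w\kappa)-H(p)$. ∎

The noninteracting chain has a gap of order $w$ on the displaced loop, and it pumps $\nu'$ once $T$ exceeds a power of $1/w$. At such periods, up to $e^{w^{-a}}$, the interacting chain pumps $\nu$. For example, it pumps $+1$ on loops with $\nu'=0$ or $\nu'=-1$. During part of the excursion the field opposes the Néel pattern of the state, which is then a false vacuum. This proves the expectation of Ref. [8] for crossings near $p_*$.

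We now prove the theorem. Set

$$
b=336k+40,\qquad a=\frac1{3b+s+3},\qquad n=\lceil\tau^a\rceil .
$$

For large $\tau_0$ we then have

$$
T\ge n^{3b+s+2},\qquad w\le n^{-b-1},\qquad \mathcal NT\le e^n .\tag{8}
$$

Constants $c,C$ do not depend on $n,T,w,\mathcal N$. A quantity is *negligible* if it is $O(e^{-Kn})$ for every $K$. We write $\Psi\simeq\Psi'$ when two unit vectors agree up to a phase and a negligible vector.

### A. An auxiliary finite chain

A ring becomes nearly degenerate at $p_*$, while a fixed open chain has edge states in one dimer phase. We avoid both problems by detaching spins from the ends as the cycle proceeds. Counting the charge left at a gapped boundary is a known route to quantization [19].

Label the visits during $u\in[0,\mathcal N]$ by $j=0,1,\dots$, and let $p_j$ be the visited points. Take $L=\lceil C\mathcal NT\rceil$ with $C$ large. Choose an interval $X_0$ that ends on strong bonds at $p_0$, with endpoints within one site of $\pm L$. It has $N\le Ce^n$ sites.

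If $p_j$ is a dimer point of the opposite type to the preceding dimer point, obtain $X_j$ by removing both end sites of $X_{j-1}$. Otherwise put $X_j=X_{j-1}$. Thus $X_j$ always has an even number of sites, and it ends on strong bonds at every dimer visit.

For a site $x$ removed at step $j$, let $\varsigma_x$ be the sign of $\Delta$ between visits $j-1$ and $j$. Define

$$
G_j(p)=H_{X_j}(p)+P_j+\tfrac12\sum_{x\in X_0\setminus X_j}\varsigma_x(-1)^x\sigma^z_x .\tag{9}
$$

Here $P_j=0$ at a dimer point. At $p_*$, $P_j=P^\pm_{X_j}$, with the sign that $\Delta$ has before and after the visit.

Fix neighborhoods $U_j$ of the visits, with disjoint closures, on which condition 3 holds. Set $G(u)=G_j(p(u))$ on $U_j$. Between $U_{j-1}$ and $U_j$, interpolate convexly from $G_{j-1}(p(u))$ to $G_j(p(u))$ with a Gevrey step of order $s$. We make these choices periodically. The family $G(u)$ has three properties.

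**(P1)** Between two visits, $G(u)$ has gap at least $\min(1,|\Delta(u)|)$. Indeed, on $X_{j-1}$ all couplings are nonnegative, and all staggered fields have the same sign and at least this size. Equation (2) therefore applies. The other spins are decoupled and sit in fixed fields.

**(P2)** By Proposition 1, all $G_j(p_j)$ have gap at least some constant $\gamma\in(0,1]$.

**(P3)** The ground-state value of $S^z_{>0}$ is $0$ at $u=0$ and exactly $\mathcal N\nu$ at $u=\mathcal N$.

To verify (P3), note that at a dimer visit the spins in $X_j$ have zero magnetization, by uniqueness and spin-flip symmetry. A detached spin has $S^z=-\varsigma_x(-1)^x/2$. The spin detached on the right is even when the loop goes from trivial to topological, and odd in the opposite case. These spins thus contribute exactly the terms of Eq. (4).

### B. Real-time dynamics

We say that $A=\sum_xA_x$ has range $\ell$ if $A_x$ acts on $[x,x+\ell]$, and we write $\|A\|_*=\sup_x\|A_x\|$. We need the dressing construction of Refs. [9,12,13] with an explicit dependence on the gap. It is proved in Appendix B.

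**Lemma 2.** Let $H_0$ be a time-independent nearest-neighbor Hamiltonian on $N\le Ce^n$ sites with $\|H_0\|_*\le C$. Let it have ground state $\Omega$ and gap at least $g\in[e^{-n},1]$. Let $V(t)$ be Hermitian, of range $\ell$, and satisfy

$$
\|\partial_t^jV\|_*\le\rho^{\,j+1}\quad(0\le j\le n),\qquad \rho=g^8n^{-40}.\tag{10}
$$

Then there are a unit vector $\Psi(t)$ and a real $\mathcal E(t)$ such that $(H_0+V-\mathcal E-i\partial_t)\Psi$ is negligible. For given $H_0,g,n$, the vector $\Psi(t)$ is a fixed continuous function of the local terms of $V(t),\dots,\partial_t^{n-1}V(t)$. It equals $\Omega$ when these vanish.

We call $H_0$ the *reference* and $\Psi$ the *dressed state*. By Duhamel's formula, $\Psi$ solves the Schrödinger equation for times up to $e^n$, up to a phase and a negligible error.

We apply this to $F(u)=G(u)+W(u)$, keeping the terms of $W$ supported in $X_0$.

*Step 1: covering the path.* Divide $[0,\mathcal N]$ into cells of width $\epsilon=n^{-b-1}$. Call a cell *axial* if it lies in some $U_j$ and $|p(u)-p_j|\le n^{-41}$ throughout it. For such a cell, use the reference $G_j(p_j)$ with $g=\gamma$. Then $\|V\|_*\le Cn^{-41}\le\gamma^8n^{-40}$.

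Every other cell contains a point where $|\Delta|\ge cn^{-41k}$, by condition 3. Hence $|\Delta|\ge g_1:=n^{-42k}$ on the whole cell. For such a cell, use $G$ at the midpoint as the reference, with $g=g_1$, as permitted by (P1). Then $\rho=n^{-b}$ and $\|V\|_*\le C(\epsilon+w)\le\rho$.

In both cases, Eq. (8) gives, for $1\le j\le n$,

$$
\|\partial_t^jV\|_*\le C\left(\frac{Cn^s}{\epsilon T}\right)^j\le n^{-2bj}\le\rho^{\,j+1}.\tag{11}
$$

The extra factor $1/\epsilon$ is included for Step 3. Lemma 2 therefore applies on every cell.

It remains to match the dressed states at a cell boundary $\bar u$ where the reference changes. At least one of the two adjacent cells is not axial, so $|\Delta(\bar u)|\ge g_1$.

*Step 2: matching at rest.* We claim that, for either reference $H_0$, the dressed state of the constant Hamiltonian $G(\bar u)$ is $\simeq$ its true ground state.

Consider $K_x=H_0+x[G(\bar u)-H_0]$ for $x\in[0,1]$. For a nonaxial reference, Eq. (2) gives $\operatorname{gap}K_x\ge g_1$. For an axial reference, $K_x=G_j\big(p_j+x[p(\bar u)-p_j]\big)$. Weyl's inequality with (P2), and Eq. (2), then give

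$$
\operatorname{gap}K_x\ge\max(\gamma-CNx,\;xg_1)\ge\frac{c\,g_1}{N}.\tag{12}
$$

Let $\Psi_x$ be the dressed state of $K_x$, and let $\pi_x$ be its weight on the ground state. Since $\Psi_x$ is time independent, Lemma 2 shows that its energy variance is negligible. This variance is at least $\pi_x(1-\pi_x)(\operatorname{gap}K_x)^2$.

Equation (12) and $N\le Ce^n$ imply that $\pi_x(1-\pi_x)$ is negligible, uniformly in $x$. But $\pi_x$ is continuous and $\pi_0=1$. Therefore $1-\pi_1$ is negligible, which proves the claim.

*Step 3: matching in motion.* Let $\chi$ be a Gevrey step of order $s$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. On $[\bar u-\epsilon,\bar u]$ consider the test protocol

$$
\widetilde F(u)=G(\bar u)+\chi\!\left(\frac{u-\bar u}{\epsilon}\right)\left[F(u)-G(\bar u)\right].\tag{13}
$$

It stays within $C(\epsilon+w)$ of $G(\bar u)$ in local norm and obeys Eq. (11). Lemma 2 thus applies to it with both references.

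At the start, $\widetilde F$ is at rest at $G(\bar u)$, so its two dressed states agree by Step 2. Both follow the same Schrödinger equation, so they still agree at $\bar u$. There $\widetilde F$ and $F$ have the same value and the same derivatives. Hence the two dressed states of the actual protocol satisfy $\Psi\simeq\Psi'$ at $\bar u$.

*Step 4: adding the errors.* There are at most $e^nn^{b+1}$ cells, so the total error is negligible. The first and last cells are axial, and $V$ vanishes with all derivatives at $u=0$ and $u=\mathcal N$. The evolution under $F(t/T)$ therefore takes the ground state of $G(0)$ to a vector $\simeq$ the ground state of $G(\mathcal N)$.

In the finite chain, the integrated current is the change of $\langle S^z_{>0}\rangle$. Since $\|S^z_{>0}\|\le N$, property (P3) shows that it equals $\mathcal N\nu$ up to a negligible error.

### C. The infinite chain

At most $C\mathcal N\le L/4$ spins are detached at each end. Thus $F(t/T)$ and $\mathcal H(t)$ have the same terms in $[-L/2,L/2]$.

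Take an operator $O$ supported in $[-T,T]$ and evolve it for a time at most $\mathcal NT$. By the Lieb-Robinson bound [20], either evolution is within $Ce^{-cL}\|O\|$ of the one generated by these common terms. The latter gives an operator supported in $[-L/2,L/2]$. On such operators, the initial states of the finite and infinite chains differ negligibly, by Eq. (B3) and $L\gg n^2$.

The currents in the two chains therefore differ negligibly, also after integration over a time at most $e^n$. This proves Eq. (7). The statement about $O$ follows by applying Eq. (B3) also to the final interval $X_j$. ∎

## IV. Consequences for Rydberg tweezer arrays

The Floquet scheme proposed in Ref. [7] reaches only $\delta\le2$, below the value $\delta=3$ at which quantization was demonstrated there. Our theorem covers the effective nearest-neighbor model throughout the accessible window $1<\delta\le2$.

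The turning points $J'=0.2$ and $J'=2.6$ used in Ref. [7] are dimer points for all $1<\delta<2.6$, by Proposition 1(c). At $\delta=3$, that proposition certifies outer turning points $J'>3$. The value $2.6$ is covered if $r_3>1/2.6$. The numerical phase diagrams [7,8] indicate this inequality, but we do not prove it.

The term $W$ allows weak disorder in the couplings and longitudinal fields, as well as further-neighbor exchange of finite range, switched on and off smoothly. It does not include the full dipolar tail or Floquet micromotion.

The auxiliary chain also suits the protocol of Ref. [7] based on independently prepared ground states. By (P1) and (P2), its ground state is unique at every $u$. The half-chain spin therefore varies continuously and changes by exactly $\nu$ per cycle, already at finite length and with no edge jump to subtract.

## V. Conclusions and outlook

We proved that smooth pumps through the noninteracting singularity are quantized for every $\delta>1$, in real time and in the thermodynamic limit. The quantization persists for stretched-exponentially long times, including for overshoots that change the noninteracting winding number arbitrarily.

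The result is asymptotic. We have not optimized the exponent $a$, and we give no numerical value for $\tau_0$. At fixed overshoot we expect some upper limit on the duration to be necessary, because false vacua decay by nucleation [21]. Finding that limit, and treating cycles that run along a finite part of the Néel segment, are natural next steps.

## Appendix A: Gaps at zero field

### 1. Random-cluster measures

Place Poisson *cuts* of intensity $\lambda$ on the lines $\{1,\dots,M\}\times[0,\beta]$, and Poisson *bridges* of intensity $\mu$ between neighboring lines. Weighting each configuration by $q^{\#\text{clusters}}$ gives the free continuum random-cluster measure.

We use the following result of Duminil-Copin, Li, and Manolescu [22, Sec. 1.3]. In the infinite-volume free measure,

$$
\mathbb P[x\leftrightarrow y]\le Ce^{-c|x-y|}\quad\text{if } q>4,\ \mu/\lambda=q,\quad\text{or if } q\ge1,\ \mu/\lambda<q.\tag{A1}
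$$

We also use a two-layer measure, a continuum version of that of Ref. [23]. Its cuts and bridges are either *full* or *partial*. Layer 1 uses all cuts and the full bridges. Layer 2 uses the full cuts and all bridges. The weight is $2^{k_1+k_2}$, where $k_i$ counts the clusters of layer $i$. Every connection in layer 1 is also one in layer 2. Unqualified connections refer to layer 2.

Order configurations by having more bridges and fewer cuts of each type. Each of these measures is stationary for a birth-death process. In it, points die at rate 1 and are born at their intensity times the factor by which they change the weight. Bridge birth rates increase with the configuration, and cut birth rates decrease. Holley's coupling [24] then gives the FKG inequality. It also shows that the free measures increase with the domain and with the bridge intensities.

**Lemma 3.** Suppose that $K$ is Hermitian and that, for all $\beta$, $e^{-\beta K}$ is proportional to the expectation $\mathbb E_\beta\Pi$ under one of these measures. Assume the following.

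1. The matrix $\Pi$ depends only on how the $2M$ endpoints of the lines are connected in each layer. There is a fixed vector $v$ with $\langle v|\Pi|v\rangle=1$.
2. If no cluster joins top and bottom, then $\Pi=|\alpha\rangle\langle\alpha'|$. Here $\alpha$ depends only on the connections among the top endpoints, and $\alpha'$ only on those among the bottom endpoints.
3. Two heights at distance $t$ are connected with probability at most $C_Me^{-ct}$.

Then $\operatorname{gap}K\ge c/3$.

*Proof.* Divide $[0,\beta]$ into thirds. Outside an event of probability $3C_Me^{-c\beta/3}$, no cluster crosses any third. In that case $\Pi=|\alpha\rangle\langle\alpha'|$, with $\alpha$ computed within the top third and $\alpha'$ within the bottom third.

Let $A$ and $B$ be increasing events in the top and bottom thirds, respectively. Reveal the bottom third and everything connected to it. The remaining configuration has the free measure on the unexplored domain. If that domain contains the top third, the conditional probability of $A$ is at most $\mathbb P(A)$. Together with FKG, this gives

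$$0\le\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)\le C_Me^{-c\beta/3}.$$

Every function of the endpoint connections is a finite linear combination of indicators of increasing events. Hence $\mathbb E_\beta\Pi$ is within $C'_Me^{-c\beta/3}$ of a matrix of rank at most one, which bounds its second eigenvalue. Its first eigenvalue is at least $\|v\|^{-2}$. Thus $e^{-\beta\operatorname{gap}K}\le C''_Me^{-c\beta/3}$, and we let $\beta\to\infty$. ∎

### 2. The singular point

By translation and spin flip, it suffices to treat $X=[1,2M]$ with $P^+_X$. Write $\delta=\cosh\eta$, and put

$$e_i=|\phi\rangle\langle\phi|_{i,i+1},\qquad |\phi\rangle=e^{\eta/2}|{\uparrow\downarrow}\rangle-e^{-\eta/2}|{\downarrow\uparrow}\rangle .$$

Then $e_i=\delta/2-h_i+\frac12\sinh\eta\,(\sigma^z_i-\sigma^z_{i+1})$. Up to a constant, $H_X(p_*)+P_X^+$ equals $K=-\sum_ie_i$. The $e_i$ represent the Temperley-Lieb algebra with loop weight $2\delta$.

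Expand $e^{-\beta K}$ over unit-rate Poisson processes. Read $e_{2j-1}$ as a cut on line $j$, and $e_{2j}$ as a bridge. A configuration contributes $(2\delta)^{l}D$, where $l$ counts closed loops and $D$ is the operator of the remaining planar diagram.

Capping the top and bottom of every line creates $l'(D)$ further loops. Euler's formula gives

$$l+l'=2\,\#\text{clusters}+\#\text{bridges}-\#\text{cuts}-M .$$

Therefore $e^{-\beta K}\propto\mathbb E_\beta\Pi$, with

$$q=4\delta^2,\qquad \lambda=1/(2\delta),\qquad\mu=2\delta,\qquad\Pi=(2\delta)^{-l'}D .$$

Hypothesis 1 holds with $v=\phi^{\otimes M}$. If no cluster joins top and bottom, the diagram has no through strand. It then factors through the rank-one operator $e_1e_3\cdots e_{2M-1}$, and $l'$ splits into a top and a bottom contribution. This gives hypothesis 2. Since $q>4$ and $\mu/\lambda=q$, Eq. (A1) gives hypothesis 3 with $c$ independent of $M$. Proposition 1(a) follows.

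### 3. The dimer points

We use the Ashkin-Teller mapping [25]. With $A_i=-\sigma^x_i\sigma^x_{i+1}$ and $B_i=-\sigma^y_i\sigma^y_{i+1}$, one has $-2h_i=A_i+B_i+\delta A_iB_i$. Introduce two Ising chains $\xi,\zeta$ of length $M$, and substitute

$$A_{2j-1}\to\xi^x_j,\quad B_{2j}\to\xi^z_j\xi^z_{j+1},\quad B_{2j-1}\to\zeta^x_j,\quad A_{2j}\to\zeta^z_j\zeta^z_{j+1}.$$

Both lists consist of independent Pauli strings on $2M$ qubits with the same commutation relations. The substitution is therefore implemented by a unitary.

Let $K$ be twice the Hamiltonian of Proposition 1(b), and use

$$A+B+\delta AB=(1+A)(1+B)+(\delta-1)(1+AB)-\delta .$$

Work in the basis of $\xi^z$ and $m=\xi^z\zeta^z$. On a site, the first term lets both variables change freely, while the second lets only $\xi^z$ change. On a bond, the first term is 4 times the indicator that both variables agree. The second is $2(\delta-1)$ times the indicator that $m$ agrees.

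The Poisson expansion thus gives the two-layer measure, with $\xi^z$ constant on the clusters of layer 1 and $m$ constant on those of layer 2. The intensities are:

| | full | partial |
|---|---|---|
| cuts | $1$ | $\delta-1$ |
| bridges | $4r_j$ | $2(\delta-1)r_j$ |

A matrix element of $\Pi$ is the indicator that the boundary spins are compatible with the clusters, times $1/2$ for each cluster of either layer that meets the top or bottom. Hypotheses 1 and 2 hold, with $v$ the all-ones vector.

*Proof of (c).* Let all $r_j=r<1/\delta$. We compare layer 2 with the one-layer measure with $q=4$, $\lambda=1$, and $\mu=4r\delta$. Suppose that layer 2 lies below a configuration $\omega'$ of the latter. The birth rates compare as follows.

- A bridge joining distinct clusters of $\omega'$ also joins distinct clusters in both layers. Its total rate is $r+(\delta-1)r=r\delta$, which equals its rate in $\omega'$.
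- Any other bridge has total rate at most $2r(\delta+1)\le4r\delta$, its rate in $\omega'$.
- A cut that splits a cluster of $\omega'$ also splits clusters in both layers. As a full cut it has rate 4, as in $\omega'$.
- Any other full cut has rate at least 1, its rate in $\omega'$.

The two birth-death processes can therefore be coupled so that the order is preserved. Since $\mu/\lambda<4$, Eq. (A1) gives hypothesis 3. Lemma 3 yields a uniform gap, so $r_\delta\ge1/\delta$.

*Proof of (b).* Choose $r'\ge r$ for which the homogeneous $K$ has a uniform gap $\gamma'$. For that chain, connection probabilities in layer 2 are the imaginary-time correlations of $m$ with boundary vector $v$. They increase when the time interval is extended.

The ground state $\Omega$, of energy $E_0$, overlaps $v$ by the Perron-Frobenius theorem. It has $\langle m_j\rangle=0$ by symmetry. The connection probability between points on lines $i,j$ at time distance $t$ is therefore at most

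$$\langle\Omega|m_i\,e^{-t(K-E_0)}\,m_j|\Omega\rangle\le e^{-\gamma't}.$$

By monotonicity, this bound holds for all $r_j\le r'$. Lemma 3 completes the proof. ∎

## Appendix B: Dressed states

### 1. A local inverse

We use a truncated Gaussian filter, following Ref. [26]. Let $H_0,\Omega,g$ be as in Lemma 2, with ground energy $E_0$, and put $P^\perp=1-|\Omega\rangle\langle\Omega|$.

Let $A$ act on an interval, and let $H_Y$ contain the terms of $H_0$ within distance $R$ of that interval. By the Lieb-Robinson bound [20], the evolutions of $A$ under $H_Y$ and $H_0$ differ by at most $C\|A\|e^{v_0|t|-R}$ for some constant $v_0$.

Take $t_0=n^2/g$ and $R=\lceil(v_0+1)t_0\rceil$. Let $f$ be the centered Gaussian density of standard deviation $n/g$. Define

$$
\mathcal I(A)=\int_{-t_0}^{t_0}dt\,f(t)\int_0^tdt'\,e^{it'H_Y}Ae^{-it'H_Y}.\tag{B1}
$$

This linear map preserves Hermiticity, enlarges the support by $R$ on each side, and satisfies $\|\mathcal I(A)\|\le R\|A\|$.

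Without the two truncations, $\mathcal I(A)\Omega$ is obtained by multiplying the component of $A\Omega$ at excitation energy $E\ge g$ by $i(1-e^{-n^2E^2/2g^2})/E$. Adding the Gaussian tail and the Lieb-Robinson error gives

$$
\left\|P^\perp\mathcal I(A)\Omega-i(H_0-E_0)^{-1}P^\perp A\Omega\right\|\le CRe^{-n^2/2}\|A\| .\tag{B2}
$$

This estimate holds for any chain length.

It yields the familiar locality of gapped ground states [27]. Let $X\subset X'$ end on strong bonds at a dimer point. Switch on the weak bonds $B$ that join $X$ to the rest of $X'$, with a parameter $x\in[0,1]$. By Proposition 1(b) the gap stays of order one, so $R=O(n^2)$.

First-order perturbation theory and Eq. (B2) give $\partial_x\Omega=iP^\perp\mathcal I(B)\Omega$, up to the error in Eq. (B2). Hence $\partial_x\langle O\rangle=i\langle[O,\mathcal I(B)]\rangle$, up to a multiple of that error. The commutator vanishes if $O$ lies in $X$, farther than $R$ from its ends. For such $O$,

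$$
|\langle O\rangle_X-\langle O\rangle_{X'}|\le Cn^2e^{-n^2/2}\|O\| .\tag{B3}
$$

In particular, the infinite-volume initial state exists.

### 2. Proof of Lemma 2

*Construction.* We take $\Psi=e^{iS(1)}\Omega$, where $S(z)=\sum_{m=1}^nz^mS_m$. With $\mathcal A=-i[S(z),\,\cdot\,]$, the Hamiltonian in the rotating frame is the value at $z=1$ of

$$
K(z)=e^{\mathcal A}(H_0+zV)+z\int_0^1e^{x\mathcal A}\,\dot S(z)\,dx .\tag{B4}
$$

For $1\le m\le n$, its coefficient of $z^m$ is $i[H_0,S_m]+B_m$. Here $B_m$ involves only $H_0$, $V$, and $S_1,\dots,S_{m-1}$ with their first derivatives. We set $S_m=\mathcal I(B_m)$, term by term.

Each $S_m$ is then a Hermitian polynomial without constant term in the local terms of $V,\dots,\partial_t^{m-1}V$. This gives the stated dependence of $\Psi$.

*Ranges.* For operators of ranges $\ell_A$ and $\ell_B$, the commutator has range $\ell_A+\ell_B$ and

$$\|[A,B]\|_*\le2(\ell_A+\ell_B+1)\|A\|_*\|B\|_* .$$

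By induction, $S_m$ has range at most $(2m-1)(2R+\ell)$. We use nested commutators with at most $n+2$ entries, so all ranges are $O(n^4/g)$. Put $\Lambda=n^5/g$, so that $\rho=\Lambda^{-8}$. For large $n$, each commutator and each application of $\mathcal I$ costs at most a factor $\Lambda$ in $\|\cdot\|_*$.

*Norms.* Say that $A$ has type $(m,\alpha)$ if

$$\|\partial_t^jA\|_*\le\alpha\,\rho^m(m\rho)^j\qquad\text{for }0\le j\le n+1-m .$$

Then $V$ has type $(1,1)$ and $H_0$ has type $(0,\Lambda)$. By Leibniz's rule, the commutator of types $(m,\alpha)$ and $(m',\alpha')$ has type $(m+m',\Lambda\alpha\alpha')$. Differentiation maps type $(m,\alpha)$ to $(m+1,\Lambda\alpha)$ for $m\le n$. The time-independent map $\mathcal I$ sends it to $(m,\Lambda\alpha)$.

Let $(m,\alpha_m)$ be the resulting type of $S_m$, and put $y(z)=\Lambda\sum_{m\le n}\alpha_mz^m$. By Eq. (B4), $B_m$ has type $(m,\beta_m)$, where $\beta_m$ is the coefficient of $z^m$ in

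$$
\Phi(z)=\Lambda(e^y-1-y)+z(1+y)e^y .\tag{B5}
$$

We may therefore take $\alpha_m=\Lambda\beta_m$, that is, $y=\Lambda^2\Phi$ up to order $n$.

Evaluate at $z_0=\Lambda^{-7}$. If the partial sum of $y(z_0)$ through order $m-1$ is at most $\Lambda^{-4}$, then the next partial sum is at most

$$\Lambda^2(\Lambda^{-7}+3\Lambda^{-7})\le\Lambda^{-4}.$$

By induction, $y(z_0)\le\Lambda^{-4}$ and $\Phi(z_0)\le1$.

*Remainder.* Expand the exponentials in Eq. (B4) through $\mathcal A^n$. At $z=1$ the map $e^{x\mathcal A}$ preserves the operator norm, so each Taylor remainder is bounded by the norm of the first omitted term.

These terms, and all retained terms of order greater than $n$ in $z$, are majorized by the tail of $\Phi(\rho)$ beyond order $n$. That tail is at most $(\rho/z_0)^{n+1}=\Lambda^{-n-1}$. Each expression has at most $N+\Lambda$ local terms. Their total operator norm is thus at most $(N+\Lambda)\Lambda^{-n-1}$, which is negligible.

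For $m\le n$, multiply the vector in Eq. (B2) by $H_0-E_0$, whose norm is at most $CN$. Summing over local terms, and using $\|B_m\|_*\le1$, gives

$$\|P^\perp(i[H_0,S_m]+B_m)\Omega\|\le CN(N+\Lambda)Re^{-n^2/2}.$$

This is negligible too, and hence so is $P^\perp K(1)\Omega$. Finally,

$$(H_0+V-i\partial_t)\Psi=e^{iS(1)}K(1)\Omega,$$

so the lemma holds with $\mathcal E=\langle\Omega|K(1)|\Omega\rangle$. ∎
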